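\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newtheorem{thm}{}[section]

\title{Typical $H$-free graphs with small cliques and stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a clique or stable set does a typical graph with no induced copy of $H$ contain? For most graphs $H$ the answer is linear in the number $n$ of vertices, and for some it is only $O(n/\log n)$. We show that it can be far smaller: there are infinitely many graphs $H$ such that almost every $H$-free graph has clique number and stability number both of order $\sqrt n$. Thus the exponent in a problem of Reed, Scott and Seymour cannot exceed $1/2$. We also give a matching lower bound for every $H$ whose clique, stability, chromatic and clique cover numbers are not all equal.
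\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. A set of vertices is {\em homogeneous} if it is a clique or a stable set. We write $\omega(G)$ and $\alpha(G)$ for the clique number and stability number of $G$, and $\rho(G)$ for the larger of them. A statement holds for {\em almost every} $H$-free graph if the proportion of $H$-free graphs on $[n]=\{1,\ldots,n\}$ that satisfy it tends to $1$ as $n\to\infty$.

Erd\H{o}s and Hajnal~\cite{EH} conjectured that $\rho(G)\ge n^{\epsilon}$ for every $n$-vertex $H$-free graph $G$, where $\epsilon>0$ depends only on $H$. Loebl, Reed, Scott, Thomason and Thomass\'e~\cite{LRSTT} proved this for almost every $H$-free graph. Typical graphs usually do much better. Almost every triangle-free graph is bipartite~\cite{EKR}, and Kang, McDiarmid, Reed and Scott~\cite{KMRS} showed that for almost all $H$, almost every $H$-free graph has $\rho(G)=\Omega(n)$.

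There are exceptions. The typical value is $\Theta(n/\log n)$ when $H$ is the three-vertex path (see~\cite{LRSTT}), and $o(n)$ when $H$ is the four-vertex path~\cite{cographs}. Norin and Yuditsky~\cite{NY} found infinitely many $H$ for which it is $O(n/\log n)$. But as far as we know, no upper bound $n^{1-c}$ with $c>0$ has been proved for any $H$. (Such a bound is known for graphs sampled from the graph limit of random cographs~\cite{BDG}.) Reed, Scott and Seymour~\cite{RSS} asked whether there is one $\epsilon>0$ such that for every $H$, almost every $H$-free graph has $\rho(G)=\Omega(n^{\epsilon})$. The results above leave open the possibility that every $\epsilon<1$ works. Our main theorem shows that no $\epsilon>1/2$ does:

\begin{thm}\label{main}
There are infinitely many graphs $H$ with the following property: for some $C>0$, almost every $H$-free graph $G$ on $n$ vertices satisfies
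$$\sqrt n/C\le \alpha(G),\ \omega(G)\le C\sqrt n.$$
\end{thm}

The order $\sqrt n$ is the smallest possible, except perhaps for very special graphs $H$:

\begin{thm}\label{lower}
Let $H$ be a graph such that $\alpha(H),\omega(H),\chi(H),\chi(\overline H)$ are not all equal. Then for some $c>0$, almost every $H$-free graph $G$ on $n$ vertices has $\rho(G)\ge c\sqrt n$.
\end{thm}

The graphs we construct satisfy the hypothesis of \ref{lower}, so among all graphs that satisfy it the best exponent is exactly $1/2$. We do not prove a lower bound for the remaining graphs $H$. The proof of \ref{lower} is a short combination of ideas from \cite{ABBM,LRSTT,RSS}; the work is in \ref{main}.

Here is the idea, informally. A typical $H$-free graph consists of a bounded number of structured parts, with random edges between them. For our $H$, each part is a disjoint union of nearly complete components, together with some ``hubs''. Each other vertex may choose one hub in its part as a neighbour, but a hub has at most four neighbours in any component. If there are $q$ hubs and the components have size $b$, then each vertex has about $nb^{1/2}q$ choices when $b\le q$, and about $nb^{1/2}$ when $b$ is much larger than $q$. On the other hand, the edges between hubs in different parts are prescribed, which costs a factor $2^{\Theta(q^2)}$. The best compromise has both $b$ and $q$ of order $\sqrt n$.

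We describe this structure in section 2, and build a graph $H$ that enforces it in section 3. Sections 4 and 5 show that almost every $H$-free graph has the structure, apart from $O(\sqrt n)$ vertices, and section 6 controls the sizes of the components. We prove \ref{lower} in section 7. Logarithms are to base two.

\section{Hubs}

A graph is {\em plain} if every vertex is nonadjacent to at most three other vertices of its own component. So each component of a plain graph is the union of four cliques. A {\em hub set} of a graph $K$ is a stable set $E$ such that
\begin{itemize}
\item $K\setminus E$ is plain;
\item no vertex of $E$ is in a triangle; and
\item every vertex has at most one neighbour in $E$.
\end{itemize}
We call $K$ {\em good} if it has a hub set. A hub set of $K$ restricts to a hub set of every induced subgraph.

A vertex {\em spoils} a six-vertex clique if it has exactly two neighbours in it. These seven vertices do not induce a good graph, since they are all in triangles and the graph is not plain.

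A vertex $v$ of $K$ is {\em forced} if there is an induced subgraph with at most seven vertices, containing $v$, all of whose hub sets contain $v$. If $v$ has six pairwise nonadjacent neighbours then it is forced, because $K_{1,5}$ is not plain. It is also forced if it has exactly one neighbour in some five-vertex clique.

Every graph that is not plain has a non-plain induced subgraph with at most nine vertices. (Take a vertex $v$ with at least four non-neighbours in its component, the four of them that are nearest to $v$, and at most four neighbours of $v$ to make this set connected.) Let $\nu(K)$ be the maximum number of disjoint non-plain induced subgraphs of $K$ with at most nine vertices each. We say $K$ is {\em locally good} if all its induced subgraphs with at most $27$ vertices are good.

\begin{thm}\label{local}
If $K$ is locally good, there are disjoint sets $E,W\subseteq V(K)$ with $|E|+|W|\le 162\,\nu(K)$, such that $E$ is a hub set of $K\setminus W$, every vertex of $E$ is forced in $K$, and every vertex of $W$ has degree at most $20$.
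\end{thm}
\Proof
Let $T$ be the set of vertices that are in triangles. Then $K[T]$ is plain; for otherwise a non-plain subgraph with at most nine vertices, together with a triangle through each of its vertices, would not be good. A {\em cell} is a component of $K[T]$ with at least $17$ vertices. In any set of $17$ or more vertices of a cell, every vertex lies in a five-vertex clique.

Let $E$ be the set of vertices outside $T$ that have degree at least six or have a neighbour in a cell. They are all forced. Since $K$ is locally good, no two of them are adjacent or have a common neighbour.

Let $R$ be the set of vertices that are neither in $E$ nor in a cell. There are no edges between $R$ and the cells. Vertices of $R\setminus T$ have degree at most five. A vertex of $R\cap T$ has at most $15$ neighbours in $T$. Its other neighbours are pairwise nonadjacent, and there are at most five of them, since otherwise it would be a forced vertex in a triangle.

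Let $S$ be the union of the vertex sets of $\nu(K)$ subgraphs as in the definition of $\nu(K)$, and let $W=R\cap S$. Since $K\setminus S$ is plain, so is $K[R\setminus W]$, and hence $E$ is a hub set of $K\setminus W$.

At most $|S|$ vertices of $E\cup W$ are in $S$, and at most $|S|$ vertices of $E$ have a neighbour in $S$. Let $v$ be any other vertex of $E$. Since $K\setminus S$ is plain, $v$ has degree less than six, and so it has a neighbour $x\notin S$ in a cell $Q$; and for the same reason $|Q\setminus S|\le 16$. Thus $Q$ meets $S$. There are at most $16|S|$ such vertices $x$, each with only one neighbour in $E$. So $|E|+|W|\le 18|S|\le 162\,\nu(K)$. This proves \ref{local}.~\bbox

For every locally good graph we fix a choice of $E$ and $W$. Next we count good graphs. Define
$$\phi(b,q)=b^{1/2}(q+1)^{\min(1,\,4q/b)}.$$
For $1\le b\le n$ and $0\le q<n$ we have
\begin{equation}
\phi(b,q)\le 20(q+1)^{3/2}\ \text{ if } b\le 400q,\qquad \phi(b,q)\le n^{0.51}\ \text{ if } b>400q. \tag{$*$}
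\end{equation}

\begin{thm}\label{count}
There is an absolute constant $C$ with the following property. Let $E,U$ be disjoint sets, and let $b_1,\ldots,b_k$ be positive integers with sum $|U|$. The number of graphs $K$ on $E\cup U$ with hub set $E$, such that the components of $K\setminus E$ have sizes $b_1,\ldots,b_k$, is at most
$$|U|!\prod_{j}\big(C\phi(b_j,|E|)\big)^{b_j}.$$
\end{thm}
\Proof
There are at most $|U|!/\prod b_j!$ choices for the vertex sets of the components. A component of size $b$ has at most $3b/2$ non-edges, and they can be chosen in $O(b)^{3b/2}$ ways. Each vertex of $E$ has a stable set of neighbours, and so has at most four neighbours in the component. Thus the edges between the component and $E$ can be chosen in at most $2^b(|E|+1)^{\min(b,4|E|)}$ ways. Since $b!\ge (b/3)^b$, this proves \ref{count}.~\bbox

\begin{thm}\label{fill}
There is an absolute constant $c>0$ with the following property. Let $K$ be a graph with hub set $E$, let $b$ be even with $8\le b\le |E|\le n$, and let $U$ be a set of $u\le n$ new vertices. There are at least
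$$u!\,(cb^{3/2})^u\,n^{-u/b-3b}$$
graphs $K'$ on $V(K)\cup U$ with hub set $E$, such that $K'\setminus U=K$ and $U$ is the union of at most $u/b+b$ components of $K'\setminus E$.
\end{thm}
\Proof
Write $u=kb+r$ with $0\le r<b$. We can partition $U$ into $k$ sets of size $b$ and $r$ isolated vertices in $u!/(k!\,r!\,b!^k)$ ways. On each set of size $b$, put the complement of a union of three perfect matchings between its two halves. This graph is connected, and there are at least $(b/2)!^3/27^{b/2}=\Omega(b)^{3b/2}$ choices for it. Then join its vertices to distinct members of $E$, in at least $b!$ ways. Multiplying these numbers proves \ref{fill}.~\bbox

Two disjoint sets of vertices form a {\em pure pair} if they are complete or anticomplete to each other. Let $P$ be a graph on $[l]$. A {\em $P$-partition} of $G$ is a partition $(X_1,\ldots,X_l)$ of $V(G)$, with a hub set $E_i$ of each $G[X_i]$, such that for $i\ne j$, $E_i$ is complete to $E_j$ if $ij\in E(P)$, and anticomplete to $E_j$ otherwise. Sets in a partition may be empty. If $G$ has a $P$-partition then so do its induced subgraphs.

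\section{The excluded graph}

We want a graph $H$ that has no $P$-partition, but for each local way in which a partition can fail to be a $P$-partition, has a partition that fails only in that way. The idea of planting many prescribed partitions in a random graph is due to Norin and Yuditsky~\cite{NY}.

Let $J$ be a graph on $[d]$, where $1\le d\le 27$. A graph on $[m]$ is {\em periodic}, with {\em period} $J$, if the following hold when $[m]$ is cut into consecutive intervals of length $d$ (the last may be shorter):
\begin{itemize}
\item the $p$th and $q$th vertices of an interval are adjacent if and only if $pq\in E(J)$; and
\item whether the $p$th vertex of an interval is adjacent to the $q$th vertex of a later interval depends only on $(p,q)$.
\end{itemize}
The number of periodic graphs on $[m]$ is bounded independently of $m$. By Ramsey's theorem, the union of sufficiently many disjoint induced copies of $J$ in a graph contains an $m$-vertex periodic graph with period $J$. A pair $(A_1,A_2)$ of periodic graphs on $[m]$, with specified periods, is {\em bad} if either the period of $A_1$ is not good, or neither period is plain.

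An {\em obstruction} is a graph $J$ with a partition $(J_1,J_2)$ of its vertex set, where $|J_1|,|J_2|\le 27$, such that no hub set of $J[J_1]$ forms a pure pair with a hub set of $J[J_2]$. In a {\em marked} obstruction, an arbitrary set of vertices is marked.

\begin{thm}\label{H}
Let $m$ be a sufficiently large prime, and $l=m^4$. There is a graph $H$ with $lm$ vertices, and a graph $P$ on $[l]$, such that:
\begin{itemize}
\item[(a)] $H$ has no $P$-partition, and $\rho(H)\le m+1$.
\item[(b)] For every bad pair $(A_1,A_2)$ and $0\le s\le l-2$, $V(H)$ can be partitioned into $l$ sets of size $m$, namely two that induce $A_1$ and $A_2$, $s$ stable sets, and $l-2-s$ cliques.
\item[(c)] For every marked obstruction $J$, $V(H)$ can be partitioned into $l$ sets of size $m$, namely $J_1\cup Q_1$, $J_2\cup Q_2$ and $l-2$ cliques. Here $J_1\cup J_2$ induces $J$, and each $Q_r$ is a clique, complete to the marked vertices of $J_r$ and anticomplete to the rest of $J_r$.
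\end{itemize}
\end{thm}
\Proof
In this proof, asymptotic notation refers to $m\to\infty$. A {\em task} is either a marked obstruction, or a bad pair together with a sign $+$ or $-$. There are $O(1)$ tasks. Let $\Gamma=\mathbb Z_m^4$, and fix a nonzero $e\in\Gamma$.

\claim{1}{We can choose a function $g_a:\mathbb Z_m\to\Gamma$ for each task $a$ such that, for all distinct tasks $a,a'$, the function $g_a-g_{a'}$ is injective modulo $\langle e\rangle$, and
$$\Big|\sum_{x\in\mathbb Z_m}\psi\big(g_a(x)-g_{a'}(x)+dxe\big)\Big|\le m^{2/3}$$
for every nontrivial character $\psi$ of $\Gamma$ and every $d\in\mathbb Z_m$.}
Choose the functions uniformly at random. The first condition fails with probability $O(m^2/m^3)$. Each of the $O(m^5)$ sums has independent terms of mean zero and modulus one, so it is too large with probability $\exp(-\Omega(m^{1/3}))$, by Hoeffding's inequality. This proves (1).

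\medskip
Let $V(H)=\mathbb Z_m\times\Gamma$, and call the sets $\{x\}\times\Gamma$ {\em layers}. Define
$$L(a,d,y)=\{(x,\ g_a(x)+dxe+y):x\in\mathbb Z_m\}.$$
The {\em lines} of the task $a$ are the sets $L(a,0,y)$ for $y\in\Gamma$, and if $a$ is a signed bad pair, also the sets $L(a,d,y)$ for $d\in\{1,2\}$ and $y\notin\langle e\rangle$. We call $d$ the {\em slope}. For a coset of $\langle e\rangle$, the $m$ sets $L(a,d,y)$ with $y$ in the coset partition a set that does not depend on $d$; call it a {\em block} of $a$. The $m^3$ blocks of $a$ partition $V(H)$. The lines $L(a,0,0)$ and $L(a,0,e)$ are {\em special}. They lie in the same block, and all lines of $a$ in that block have slope zero.

By (1), two vertices in different layers lie in a common block of at most one task. Also, two lines of the same task share at most one vertex. So any two lines share at most one vertex, and the following prescriptions do not conflict.
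\begin{itemize}
\item Let $a$ be a bad pair $(A_1,A_2)$ with sign $+$. Its special lines induce $A_1$ and $A_2$. Its other lines of slope $0$ are cliques, and its lines of slope $1$ are stable. In each block with lines of slope $2$, one of these lines is stable and the others are cliques. For the sign $-$, we exchange cliques and stable sets on the non-special lines.
\item Let $a$ be a marked obstruction. Place $J_1$ and $J_2$ in its two special lines, using disjoint sets of layers. Prescribe the pairs within $J_1\cup J_2$ and within each special line as in (c). Its other lines are cliques.
\end{itemize}
All other pairs are {\em free}, and we make them edges independently with probability $1/2$. Every vertex is in $O(1)$ lines, and in $O(1)$ prescribed pairs that are not contained in a line.

Now (c) holds. For (b), suppose first that $s\le l/2$, and write $s=s_1m+s_2$ with $0\le s_2<m$. Take the task with sign $+$, and use slope $1$ in $s_1$ blocks, slope $2$ in $s_2$ blocks, and slope $0$ in the rest. If $s>l/2$, do the same with the sign $-$, counting cliques instead.

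In each line fix a homogeneous subset of size at least $m/27$, called its {\em spine}. We choose the spines of all lines of an obstruction to be cliques. A set {\em fills} a line if it contains at least $0.999m$ of its vertices.

\claim{2}{The free pairs can be chosen so that:
\begin{itemize}
\item for every line and every two vertices outside it, each of the four possible adjacencies to these two vertices is taken by at least a fifth of the spine;
\item no two sets of size at least $m/30$, one in each special line of a signed bad pair, form a pure pair; and
\item every set of at least $0.9995m$ vertices that induces a good graph fills some line.
\end{itemize}}
A vertex outside a line forms only $O(1)$ prescribed pairs with it, and all pairs between the two special lines of a signed bad pair are free. So the first two statements hold with probability $1-o(1)$, by Chernoff's inequality and the union bound.

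For the third, let $Y$ be a set of $\lceil 0.9995m\rceil$ vertices that fills no line. Only $O(m^{1/3})$ lines contain at least $m^{2/3}$ vertices of $Y$, and so only $O(m^{2/3})$ vertices are in two such lines. Every other vertex of $Y$ forms at most $0.999m+O(m^{2/3})$ prescribed pairs with $Y$. Hence $Y$ contains $\Omega(m^2)$ free pairs. There are $m^{O(m)}$ choices of $Y$, and $m^{O(m)}$ good graphs on each by \ref{count}, so the union bound applies. This proves (2).

\claim{3}{If $H[Y]$ is good and $Y$ fills a line $L$, then $|Y\setminus L|\le 1$. If equality holds, then the spine of $L$ is stable, and every hub set of $H[Y]$ is nonempty.}
The set $Y$ contains all but at most $3\%$ of the spine. So by (2), every $v\in Y\setminus L$ has at least six neighbours and six non-neighbours in the part of the spine within $Y$, and any two such vertices have a common neighbour there. The spine is not a clique, since $v$ spoils no clique in $Y$. So it is stable, and $v$ belongs to every hub set of $H[Y]$. Since two vertices of a hub set have no common neighbour, this proves (3).

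\medskip
By (2) and (3), $\rho(H)\le m+1$. Let $k=\lceil 20\log m\rceil$. Choose $P$ so that none of its $k$-vertex induced subgraphs is isomorphic to an induced subgraph of $H$. A random graph will do, because $l^k(lm)^k2^{-\binom k2}<1$.

Suppose that $(Y_1,\ldots,Y_l)$ is a $P$-partition of $H$, with hub sets $E_1,\ldots,E_l$. Choosing a vertex from each nonempty $E_i$ gives an induced subgraph of $P$, so fewer than $k$ of them are nonempty. By (2) and (3), all the sets $Y_i$ have size at most $m+1$, and fewer than $k$ have size $m+1$. Their total size is $lm$, so each has size at least $m-k$, and therefore fills a line $L_i$. By (3), fewer than $k$ vertices lie outside $L_1\cup\cdots\cup L_l$.

\claim{4}{The lines $L_1,\ldots,L_l$ all belong to one task, and include both of its special lines.}
Each layer has $l$ vertices, and each line meets it once. So there is a set $I\subseteq\mathbb Z_m$ with $|I|\ge m-k$ such that for $x\in I$, every vertex of $\{x\}\times\Gamma$ is in $L_i$ for exactly one $i$. Let $f(a,d,y)$ be the number of $i$ with $L_i=L(a,d,y)$. Let $\psi$ be a nontrivial character of $\Gamma$, and put $c_{a,d}=\sum_y f(a,d,y)\psi(y)$. Summing $\psi$ over a layer gives
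$$\sum_{a,d}c_{a,d}\,\psi\big(g_a(x)+dxe\big)=0\qquad(x\in I).$$
Consider the $O(1)$ vectors $\big(\psi(g_a(x)+dxe):x\in I\big)$. If $\psi(e)=1$, those with the same $a$ coincide. Apart from this, any two of them have inner product of modulus at most $m^{2/3}+k$: for different tasks this follows from (1), and for the same task it holds because $\sum_{x\in\mathbb Z_m}\psi(e)^{(d-d')x}=0$. Their squared norms are at least $m-k$, so the distinct vectors are linearly independent. In either case $\sum_d c_{a,d}=0$ for every $a$.

This holds for all nontrivial $\psi$, so $\sum_d f(a,d,y)$ is a nonnegative integer independent of $y$. The sum of all values of $f$ is $|\Gamma|$, and hence this integer is $1$ for one task and $0$ for the others. Only slope zero is available when $y\in\{0,e\}$. This proves (4).

\medskip
Let $L_1,L_2$ be the special lines. If the task is an obstruction, then $Y_i\subseteq L_i$ for all $i$ by (3), and so $Y_i=L_i$. But then $E_1\cap J_1$ and $E_2\cap J_2$ contradict the definition of an obstruction. If the task is a bad pair, then each of $Y_1,Y_2$ contains at least $m/30$ disjoint copies of the corresponding period. Since $H[Y_1]$ is good, so is the first period, and therefore neither period is plain. Thus $E_1\cap L_1$ and $E_2\cap L_2$ both have size at least $m/30$, contrary to (2). This proves \ref{H}.~\bbox

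The {\em type} of a homogeneous set is ``clique'' or ``stable''. We need two more kinds of partition.

\begin{thm}\label{partitions}
Let $H$ be as in \ref{H}. Then $V(H)$ can be partitioned into $l+1$ homogeneous sets of size at most $m$ with any prescribed types, but not into $l$ homogeneous sets. Also, for some vertex $v$, $H\setminus v$ can be partitioned into $l$ cliques of size at most $m$.
\end{thm}
\Proof
The graph $K_{6,6}$ is not good, and with no edges between intervals it is the period of a bipartite graph. A six-vertex clique with a vertex $v$ that spoils it is not good either, and with all edges between intervals it is the period of a union of two cliques. Apply \ref{H}(b) with one of these as $A_1$, and with $A_2$ complete or edgeless; this gives all the partitions into $l+1$ sets. A partition into $l$ homogeneous sets would be a $P$-partition with empty hub sets. For the last statement, apply \ref{H}(c) with $J_1$ the spoiled clique together with $v$, with $J_2=\emptyset$, and with all vertices marked. This proves \ref{partitions}.~\bbox

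\section{Frames}

In this section $H$ is any graph with at least two vertices. Let $l$ be its {\em witnessing partition number}, the largest integer such that for some choice of $l$ types, $V(H)$ cannot be partitioned into $l$ homogeneous sets with those types. By \ref{partitions} this agrees with the notation of \ref{H}. From now on, asymptotic notation refers to $n\to\infty$, and constants may depend on $H$.

For a partition $X=(X_1,\ldots,X_l)$ of $[n]$, a {\em cross pair} is a pair of vertices in different parts. Let $e(X)$ be the number of cross pairs, and let $e^*$ be its maximum over all $X$. There are at least $2^{e^*}$ $H$-free graphs on $[n]$. A {\em frame} is a partition $X$ together with a graph on each part. Its {\em random extension} is obtained by making the cross pairs edges independently with probability $1/2$.

A {\em rule} assigns a partition $X$, and therefore a frame, to almost every $H$-free graph on $[n]$, in such a way that only $2^{o(n^2)}$ different frames occur. If we move $o(n)$ vertices of each graph to other parts, we obtain another rule.

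Alon, Balogh, Bollob\'as and Morris~\cite[Theorems 1 and 2]{ABBM} proved the following. There exist $\epsilon>0$ and a hereditary class $\mathcal U$, with at most $2^{n^{2-\epsilon}}$ members on $[n]$, such that almost every $H$-free graph can be partitioned into a set of size at most $n^{1-\epsilon}$ and $l$ sets inducing members of $\mathcal U$. Adding the small set to one of the others shows that a rule exists.

We will often use the following observation. Suppose that for each frame of a rule we are given an event that has probability $2^{-\Omega(n^2)}$ in the random extension. The number of graphs that satisfy the event for their own frame is at most $2^{e^*-\Omega(n^2)}$, and so almost every $H$-free graph does not.

\begin{thm}\label{generic}
Fix a rule, $\eta>0$ and an integer $k$. For almost every $H$-free graph:
\begin{itemize}
\item[(a)] every part has size $(1+o(1))n/l$;
\item[(b)] between any two sets of size at least $\eta n$ in different parts, the edge density is between $1/3$ and $2/3$; and
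\item[(c)] if for each $i$ we are given at least $\eta n$ disjoint tuples of vertices of $X_i$, of a common length at most $k$, then we can choose one tuple for each $i$ so that the cross pairs among them have any prescribed pattern of adjacency.
\end{itemize}
\end{thm}
\Proof
If a part differs in size from $n/l$ by $\Omega(n)$, then $e(X)\le e^*-\Omega(n^2)$; this gives (a). Chernoff's inequality gives (b). For (c) we may assume $l\ge2$. There are $n^{O(n)}$ choices for the tuples and the pattern. Take a prime $p$ between $\eta n/2$ and $\eta n$, and index $p$ tuples in each part by $\mathbb Z_p$. For $x,y\in\mathbb Z_p$, try the tuples with index $x+iy$ in $X_i$. These $p^2$ trials use disjoint sets of cross pairs, so they all fail with probability $2^{-\Omega(n^2)}$. This proves \ref{generic}.~\bbox

\section{Cleaning}

In this section and the next, $H,P,m,l$ are as in \ref{H}, with $l\ge1000$, and $h=lm$. We only consider frames whose parts have size $(1+o(1))n/l$.

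Let $\gamma=2^{-31}/h$. Given a frame, for each $i$ and each $J\subseteq X_i$ with $|J|\le 27$, fix a family of at least $\gamma n$ disjoint $m$-tuples in $X_i\setminus J$, all homogeneous of the same type, such that all their vertices have the same neighbours in $J$. Such a family exists, by Ramsey's theorem applied to the largest class of vertices with the same neighbours in $J$. We call it the {\em supply} for $J$ in $X_i$, and choose it to consist of cliques whenever possible. In particular, if each part is the union of $o(n)$ cliques, then all supplies consist of cliques. The {\em type} of $X_i$ is the type of its supply for $\emptyset$.

In a graph extending the frame, a set $T$ of at most $h$ vertices is {\em faulty} if there are a supply in a part disjoint from $T$, and a pattern of adjacency between $T$ and an $m$-tuple, such that fewer than $2^{-hm-2}\gamma n$ tuples of the supply have this pattern. Given a rule, let $Z=Z(G)$ be the union of a maximal family of disjoint faulty sets. Thus no set disjoint from $Z$ is faulty.

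\begin{thm}\label{faulty}
There exists $\beta>0$, depending only on $H$, with the following property. For every frame and every set $Z$ with $|Z|\le\gamma n/2$, there is an event of probability at most $2^{-2\beta n|Z|}$ in the random extension, depending only on the cross pairs that meet $Z$, which holds whenever $Z$ is a disjoint union of faulty sets. Moreover, for every rule, $|Z(G)|=o(n)$ for almost every $H$-free graph $G$.
\end{thm}
\Proof
There are $n^{O(|Z|)}$ ways to partition $Z$ into sets $T$ and to choose a supply and a pattern for each. At least $\gamma n/2$ tuples of each supply avoid $Z$. The probability that fewer than $2^{-hm-2}\gamma n$ of these have the chosen pattern to $T$ is $2^{-\Omega(n)}$, by Chernoff's inequality. These events are independent for different $T$, and there are at least $|Z|/h$ of them. This proves the first statement. If $|Z(G)|\ge\eta n$, where $0<\eta<\gamma/4$ is fixed, then some disjoint union of faulty sets has size between $\eta n$ and $\eta n+h$; and this has probability $2^{-\Omega(n^2)}$. This proves \ref{faulty}.~\bbox

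\begin{thm}\label{core}
There exists $c>0$ such that for every rule, the following hold for almost every $H$-free graph $G$, where $Z=Z(G)$.
\begin{itemize}
\item[(a)] There is a set $Y$ with $|Y|=O(1)$ such that the graphs $K_i=G[X_i\setminus(Y\cup Z)]$ are all locally good.
\item[(b)] Given the frame and the sets $Y,Z$, the number of possibilities for $G$ is at most
$$2^{\,e(X)-2\beta n|Z|-c\sum_{i<j}\nu(K_i)\nu(K_j)+O(n)}.$$
\item[(c)] If every part is the union of $o(n)$ cliques, then we may take $Y=\emptyset$; and for $i\ne j$, the set of forced vertices of $K_i$ and that of $K_j$ form a pure pair.
\end{itemize}
\end{thm}
\Proof
We may assume that $|Z|=o(n)$.

\claim{1}{Let $(V_1,\ldots,V_l)$ be a partition of $V(H)$ into sets of size $m$, such that for $k\ne i,j$ the set $V_k$ is homogeneous and has the type of $X_k$. Then $G$ has no induced copy of $H[V_i\cup V_j]$ with $V_i$ in $X_i\setminus Z$ and $V_j$ in $X_j\setminus Z$.}
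Otherwise we can add the other sets $V_k$ one at a time. The vertices chosen so far do not form a faulty set, so $\Omega(n)$ tuples of the supply for $\emptyset$ in $X_k$ have the correct adjacency to them, and one of these tuples avoids $Z$. We obtain a copy of $H$, a contradiction. This proves (1).

\medskip
Suppose that $X_i\setminus Z$ contains a sufficiently large constant number of disjoint non-good induced subgraphs with at most $27$ vertices. Then it contains a periodic graph $A_1$ whose period is not good. Let $j\ne i$, and let $A_2$ be complete or edgeless according to the type of $X_j$. Apply \ref{H}(b) to $(A_1,A_2)$ and the types of the other parts. Since our copy of $A_1$ is not faulty, some tuple of the supply in $X_j$ avoids $Z$ and has the correct adjacency to it, contrary to (1). So for (a) we may take $Y$ to be the union of a maximal family of such subgraphs in each part.

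For (b), we can find $\Omega(\nu(K_i))-O(1)$ disjoint periodic graphs with non-plain periods in $K_i$, by repeated use of Ramsey's theorem. Take one in $K_i$ and one in $K_j$. By \ref{H}(b) and (1), a certain pattern on the $m^2$ pairs between them does not occur in $G$. These patterns depend only on the frame, $Y$ and $Z$. They involve disjoint sets of cross pairs, none of which meets $Z$. Together with \ref{faulty}, this gives (b).

For (c), all supplies consist of cliques. Suppose that $J_1\subseteq X_1\setminus Z$ and $J_2\subseteq X_2\setminus Z$, say, form an obstruction. Mark the vertices of $J_r$ that are complete to the supply for $J_r$, and apply \ref{H}(c). Since $J_2$ is not faulty, we can find $Q_1$ within a tuple of the supply for $J_1$, avoiding $Z$ and correctly joined to $J_2$. Since $J_1\cup Q_1$ is not faulty, we can then find $Q_2$ in the same way. This contradicts (1), so there is no such obstruction.

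Taking $J_2=\emptyset$ shows that each $K_i$ is locally good. If the forced vertices of $K_i$ and $K_j$ do not form a pure pair, then some forced vertex of one of them is adjacent to exactly one of two forced vertices of the other. The subgraphs that force these three vertices form an obstruction. This proves (c), and so proves \ref{core}.~\bbox

Consider a rule together with a choice of $Y$ as in \ref{core}(a). We call it {\em cheap} if, given $X,Y,Z$ and $K_1,\ldots,K_l$, there are at most $2^{\beta n|Z|+O(n)}$ possibilities for the frame. Let $E_i,W_i$ be the sets given by \ref{local} for $K_i$. A {\em piece} of $G$ is a component of one of the graphs $K_i\setminus(E_i\cup W_i)$.

\begin{thm}\label{rough}
For every cheap rule, almost every $H$-free graph satisfies $|Z|=O(\log n)$, and for each $i$, $|E_i|=\Theta(\sqrt n)$, $|W_i|=O(\sqrt n)$, and $X_i$ is the union of $o(n)$ cliques.
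\end{thm}
\Proof
Let $\Lambda=2^{e^*}n!\,n^{3n/4}$. There are at least $2^{-O(n)}\Lambda$ $H$-free graphs on $[n]$. To see this, take a partition with $e^*$ cross pairs, choose $b=2\lceil\sqrt n\rceil$ hubs in each part, and fill the rest of each part by \ref{fill}. Join the hubs in different parts according to $P$, and choose the other cross pairs arbitrarily. All these graphs have $P$-partitions, and so are $H$-free.

Write $\nu_i=\nu(K_i)$. For a vertex $v\in X_i$, let $\phi_v=\phi(b,|E_i|)$ if $v$ is in a piece of size $b$; let $\phi_v=n^{20}$ if $v\in W_i$; and let $\phi_v=1$ otherwise. Define
$$\sigma=\sum_v\log\big(\phi_v/n^{3/4}\big)-c\sum_{i<j}\nu_i\nu_j-\beta n|Z|.$$
There are $2^{O(n)}$ choices for $X,Y,Z$, the sets $E_i,W_i$, the numbers $\nu_i$ and the sizes of the pieces in each part. These data determine $\sigma$. By \ref{count}, at most $2^{O(n)}n!\prod_v\phi_v$ sequences $K_1,\ldots,K_l$ have the given data. So by cheapness and \ref{core}(b), at most $2^{\sigma+O(n)}\Lambda$ graphs $G$ have them. Hence almost every $H$-free graph satisfies $\sigma\ge -O(n)$, and we assume this from now on. The first sum in $\sigma$ is at most $20n\log n$, so $|Z|=O(\log n)$, and $\nu_i\nu_j=O(n\log n)$ for $i\ne j$.

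\claim{1}{$\nu_i=O(\sqrt n)$ for all $i$.}
Let $\nu_1=x\sqrt n$ be the largest; we may assume $1\le x\le\sqrt n$. Let $j\ne1$. Then $\nu_j=O(\sqrt{n\log n})$, so $W_j$ contributes $o(n)$ to $\sigma$, by \ref{local}. Write $\nu_j=y\sqrt n/x$. By $(*)$ and \ref{local}, every $v\in X_j\setminus W_j$ has
$$\phi_v/n^{3/4}=O\big((y/x)^{3/2}+n^{-0.24}\big)=O\big((1+y)^{3/2}x^{-0.48}\big).$$
Since $\nu_1\nu_j=yn$, and $\frac32\log(1+y)-cy$ is bounded above, the vertices of $X_j$ and the term $-c\nu_1\nu_j$ together contribute at most $-0.48|X_j|\log x+O(n)$.

For $v\in X_1\setminus W_1$ we have $\phi_v/n^{3/4}=O(x^{3/2})$. If $x\le n^{0.4}$ then $W_1$ contributes $o(n)$, and otherwise $n^{20}\le x^{50}$. So $X_1$ contributes at most $50|X_1|\log x+O(n)$. As $l\ge1000$, it follows that $\sigma\le -0.4n\log x+O(n)$, and so $x=O(1)$. This proves (1).

\medskip
Thus $|E_i|+|W_i|=O(\sqrt n)$, the sets $W_i$ contribute $o(n)$ to $\sigma$, and $\phi_v=O(n^{3/4})$ for all other $v$. If $|E_i|=z\sqrt n$, then $\phi_v/n^{3/4}=O(z^{3/2}+n^{-0.24})$ throughout $X_i\setminus W_i$; so $\sigma\ge-O(n)$ implies $z=\Omega(1)$. Similarly, $\phi_v=O(n^{5/8})$ in a piece of size less than $n^{1/4}$, so only $O(n/\log n)$ vertices are in such pieces. Therefore there are $o(n)$ pieces, and each is the union of four cliques. This proves \ref{rough}.~\bbox

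The next argument follows the method of \cite{ABBM}.

\begin{thm}\label{cheap}
There is a cheap rule.
\end{thm}
\Proof
Start with any rule, and let $\delta>0$ be a sufficiently small constant. Two vertices are {\em close on} $X_i$ if their neighbourhoods in $X_i$ differ in at most $\delta n$ vertices. Let $B$ be a maximal set of vertices no two of which are close on any part.

\claim{1}{$|B|=O(1)$ for almost every $H$-free graph.}
Suppose that $B_0\subseteq B$ has size $D$, a large constant. Classify the vertices of $X_1$ by their neighbours in $B_0$, and discard the classes with fewer than $\delta n/2^{D+1}$ vertices. Every two members of $B_0$ are distinguished by at least $\delta n/2$ of the remaining vertices. So some set of $O(\delta^{-1}\log D)$ remaining vertices distinguishes all pairs in $B_0$, by random sampling.

By Sauer's lemma~\cite{Sauer}, the neighbourhoods of the members of $B_0$ shatter a subset of this sample of size $2^{d}$, where $d\to\infty$ as $D\to\infty$. Index the shattered vertices by the subsets of $[d]$. For $t\in[d]$, choose a member of $B_0$ adjacent to exactly those whose index contains $t$. We obtain $B_1\subseteq B_0$ of size $d$, such that each subset of $B_1$ is the set of neighbours in $B_1$ of $\Omega(n)$ vertices of $X_1$. This property is inherited by subsets of $B_1$.

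Let $r=4^m$. Repeating the argument for $X_2,\ldots,X_l$ and then applying Ramsey's theorem, we obtain a homogeneous set $B'$ of size $m2^{lr}$ that has this property for every part. Label its members by vectors in $\{0,1\}^{[l]\times[r]}$, using each label $m$ times. In $X_i\setminus B'$ there are $\Omega(n)$ disjoint $r$-tuples whose $t$th vertex, for each $t$, is adjacent to exactly those members of $B'$ with a $1$ in position $(i,t)$. Each has a homogeneous subtuple of length $m$, and $\Omega(n)$ of these subtuples have the same type and occupy the same positions.

By \ref{partitions}, partition $V(H)$ into $l$ homogeneous sets with these types and one more set $T$ with the type of $B'$, all of size at most $m$. By the choice of labels, $T$ can be embedded in $B'$ with the correct adjacency to all the subtuples. Now \ref{generic}(c) gives a copy of $H$, a contradiction. This proves (1).

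\medskip
Every vertex is close to a member of $B$ on some part. If its own part is not such a part, move it to one. Only $o(n)$ vertices move. For otherwise $\Omega(n)$ vertices of some $X_j$ are close to the same $b\in B$ on the same $X_i$, where $i\ne j$; and then they violate \ref{generic}(b) together with either the neighbours or the non-neighbours of $b$ in $X_i$, whichever set is larger.

So we have a new rule, in which the neighbourhood of each vertex in its own part differs from that of a member of $B$ in at most $2\delta n$ places. Take $Y$ as in \ref{core}(a) for this rule, and add $B$ to it. To recover the frame from $X,Y,Z,K_1,\ldots,K_l$, we specify the neighbourhoods in $G$ of the vertices of $Y$, in $2^{O(n)}$ ways. Then for each vertex of $Z$ we specify a member of $Y$ and at most $2\delta n$ corrections, in at most $2^{\beta n}$ ways if $\delta$ is small. This proves \ref{cheap}.~\bbox

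An error factor $2^{O(n)}$ is too large for our final count. But now that the parts are known to be unions of few cliques, we can remove it.

\begin{thm}\label{exact}
There is a cheap rule with $Y=\emptyset$ such that, given $X,Z,K_1,\ldots,K_l$, the number of possibilities for $G$ is
$$O\big(2^{\,e(X)-\sum_{i<j}|E_i||E_j|}\big).$$
\end{thm}
\Proof
Start with the rule of \ref{cheap}, and let $\delta>0$ be a sufficiently small constant. A vertex {\em splits} a clique of size $2m$ if it has exactly $m$ neighbours in it. In almost every $H$-free graph, no vertex splits $\delta n$ disjoint cliques in every part. For if $v$ did, we could choose subcliques with any desired adjacency to $v$, and obtain a copy of $H$ from \ref{generic}(c) and the last statement of \ref{partitions}.

A vertex of $K_i$ splits no clique of $K_i$, since $K_i$ is locally good; so it splits only $o(n)$ disjoint cliques of $X_i$. Hence, by moving only vertices of $Y\cup Z$, we obtain a new rule in which every vertex splits fewer than $2\delta n$ disjoint cliques in its own part. By \ref{rough}, each new part is the union of $o(n)$ cliques. Define $Z$ and $K_1,\ldots,K_l$ afresh for the new rule, with $Y=\emptyset$, as \ref{core}(c) allows.

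Fix a partition of $K_i$ into $o(n)$ cliques, depending only on $K_i$, and let $v\in Z\cap X_i$. If $v$ has at least $tm$ neighbours and $tm$ non-neighbours in one of these cliques, then it splits $t$ disjoint cliques there. So its neighbourhood in $K_i$ differs from a union of cliques of the partition in at most $3m\delta n$ vertices. Since $|Z|=o(n)$, there are at most $2^{\beta n}$ possibilities for its neighbourhood in $X_i$, if $\delta$ is small. Thus there are at most $2^{\beta n|Z|}$ possible frames, and the rule is cheap.

For each frame, $G$ satisfies the event of \ref{faulty}, and each pair $E_i,E_j$ is pure, by \ref{core}(c). These conditions involve disjoint sets of cross pairs. So the number of possibilities for $G$ is at most
$$2^{\beta n|Z|}\cdot 2^{e(X)}\cdot2^{-2\beta n|Z|}\prod_{i<j}2^{1-|E_i||E_j|}.$$
This proves \ref{exact}.~\bbox

\section{The sizes of the pieces}

Now we can prove \ref{main}, in the following form.

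\begin{thm}\label{mainagain}
Let $H$ be as in \ref{H}. Then almost every $H$-free graph $G$ on $n$ vertices has $\alpha(G)=\Theta(\sqrt n)$ and $\omega(G)=\Theta(\sqrt n)$.
\end{thm}
\Proof
Use the rule of \ref{exact}, and consider only graphs that satisfy \ref{rough}. All but $O(\sqrt n)$ of their vertices are in pieces. Let $M$ be a large constant. A piece is {\em small} if it has fewer than $\sqrt n/M$ vertices, and {\em large} if it has more than $M\sqrt n$. Call $G$ {\em irregular} if it has a large piece or at least $M\sqrt n$ small pieces.

If $G$ is not irregular, then it has at most $2M\sqrt n$ pieces, each of size at most $M\sqrt n$. A stable set has at most four vertices in each piece, and a clique meets at most one piece in each part. So $\rho(G)=O(\sqrt n)$. Also $X_1$ contains $\Omega(\sqrt n)$ pieces, and one of them has size $\Omega(\sqrt n)$, so $\alpha(G)$ and $\omega(G)$ are both $\Omega(\sqrt n)$.

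It remains to show that almost no $H$-free graph is irregular. We do this by replacing the small and large pieces by pieces of the right size. In the estimates $n^{O(\sqrt n)}$ below, and in the constants $c_1,C_1,C_2$, there is no dependence on $M$.

Let $U_i$ be the union of $Z\cap X_i$, $W_i$, and the small and large pieces in $X_i$. The {\em skeleton} of $G$ consists of $X$, the sets $E_i$ and $U_i$, and the graphs $G[X_i\setminus U_i]$. Note that $E_i$ is a hub set of $G[X_i\setminus U_i]$. Fix the skeleton of an irregular graph, and let
$$u=\sum_i|U_i|,\qquad \mu=2^{\,e(X)-\sum_{i<j}|E_i||E_j|}\prod_i|U_i|!\,.$$

Apply \ref{fill} in each part, with $b$ the largest even integer that is at most $|E_i|$. Join the sets $E_i$ according to $P$, and choose the other cross pairs arbitrarily. We call the resulting graphs {\em refills} of the skeleton. They have $P$-partitions and so are $H$-free; and there are at least
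$$\mu\,(c_1n^{3/4})^u\,n^{-O(\sqrt n)}$$
of them, for some $c_1>0$.

\claim{1}{For at least half of the refills, $X$ is the only partition into $l$ sets inducing good graphs, up to order.}
Fix the graphs on the parts. Each is the union of $o(n)$ cliques, and no six-vertex clique in a part contains a hub. Choose the unprescribed cross pairs at random. With probability $1-o(1)$:
\begin{itemize}
\item every vertex spoils $\Omega(n)$ disjoint cliques in each part other than its own; and
\item for any $\lceil n^{0.9}\rceil$ disjoint six-vertex cliques in one part, and any $\lceil n^{0.9}\rceil$ vertices in another, one of the vertices spoils one of the cliques.
\end{itemize}
The first follows from Chernoff's inequality. For the second, there are $n^{O(n)}$ choices, and each fails with probability $2^{-\Omega(n^{1.8})}$.

Now take any partition into $l$ sets inducing good graphs. For each $i$, one of these sets, say $X_i'$, contains at least $|X_i|/l$ vertices of $X_i$, and so contains $\Omega(n)$ disjoint six-vertex cliques of $X_i$. By the second bullet, it has $o(n)$ vertices outside $X_i$. Therefore $X_1',\ldots,X_l'$ are distinct, and $X_i'$ contains all but $o(n)$ vertices of $X_i$. By the first bullet, $X_i'\subseteq X_i$. This proves (1).

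\claim{2}{The number of irregular graphs with the given skeleton is at most $n^{O(\sqrt n)-M\sqrt n/8}$ times the number of its refills.}
There are $n^{O(\sqrt n)}$ choices for $Z$, the sets $W_i$, and the edges of $K_i$ incident with $W_i$. There are at most $2^u$ choices for the sizes of the small and large pieces in each part. Given these, \ref{count} and \ref{exact} show that the number of graphs is at most
$$O(\mu)\prod\big(C\phi(b,|E_i|)\big)^b,$$
where the product is over the small and large pieces, $b$ is the size of the piece, and $X_i$ is its part. The sizes $b$ sum to $u-O(\sqrt n)$. So the ratio we need to bound is at most $n^{O(\sqrt n)}$ times the largest possible value of
$$\prod\big(C_1\phi(b,|E_i|)/n^{3/4}\big)^b.$$

Let $M$ be large. For a large piece we have $b>400|E_i|$, so by $(*)$ its factor is at most $n^{-b/8}\le n^{-M\sqrt n/8}$. For a small piece,
$$C_1\phi(b,|E_i|)/n^{3/4}\le C_2(b/\sqrt n)^{1/2}\le (b/\sqrt n)^{1/4}.$$
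Since $b\log(\sqrt n/b)$ is increasing for $1\le b\le\sqrt n/3$, its factor is at most $n^{-1/8}$. An irregular graph has a large piece or at least $M\sqrt n$ small pieces, so the product is at most $n^{-M\sqrt n/8}$. This proves (2).

\medskip
A graph whose partition is unique, as in (1), is a refill of at most $n^{O(\sqrt n)}$ skeletons. Indeed, there are at most $l!$ choices for $X$, and $n^{O(\sqrt n)}$ for the sets $E_i$; and then each $U_i$ is a union of $O(\sqrt n)$ components of the graph on $X_i\setminus E_i$, by \ref{fill}. Summing (2) over all skeletons and using (1), we see that the proportion of $H$-free graphs that are irregular is at most $n^{O(\sqrt n)-M\sqrt n/8}$. This tends to zero if $M$ is large enough, and so proves \ref{mainagain}.~\bbox

There is such a graph $H$ for every sufficiently large prime $m$, so \ref{main} follows. These graphs satisfy the hypothesis of \ref{lower}, since $\rho(H)\le m+1$ and $\chi(H)\ge m^5/(m+1)$.

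\section{A lower bound}

Finally we prove \ref{lower}, which we restate:

\begin{thm}\label{loweragain}
Let $H$ be a graph such that $\alpha(H),\omega(H),\chi(H),\chi(\overline H)$ are not all equal. Then almost every $H$-free graph $G$ on $n$ vertices has $\rho(G)=\Omega(\sqrt n)$.
\end{thm}
\Proof
Let $l$ be the witnessing partition number of $H$. Then $\omega(H)\le\chi(H)\le l+1$ and $\alpha(H)\le\chi(\overline H)\le l+1$. So one of $\alpha(H),\omega(H)$ is at most $l$, and by taking complements we may assume that $\alpha(H)\le l$.

Let $S$ be the graph consisting of a star with $|V(H)|$ leaves and $|V(H)|$ isolated vertices. Reed, Scott and Seymour~\cite[6.2]{RSS} proved that if $H_1,H_2$ are threshold graphs, then every graph $K$ that is both $H_1$-free and $H_2$-free has $O\big(\rho(K)^{\omega(H_1)+\alpha(H_2)-2}\big)$ vertices. Both $S$ and $\overline S$ are threshold graphs, so a graph $K$ containing neither has $O(\rho(K)^2)$ vertices.

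Take any rule. In each part choose a maximal family of disjoint induced subgraphs, each isomorphic to $S$ or $\overline S$. If one of these families covers at most half of its part, then the rest of that part has a homogeneous set of size $\Omega(\sqrt n)$, as required.

So we may assume that each $X_i$ contains $\Omega(n)$ disjoint copies of some $S_i\in\{S,\overline S\}$. Partition $V(H)$ into a stable set $T$ and sets $V_1,\ldots,V_l$, where $V_i$ is stable if $S_i=S$ and is a clique otherwise. Since $|T|\le l$, we can distribute $T$ among the sets $V_i$, giving each at most one vertex. Each enlarged set induces a graph isomorphic to an induced subgraph of $S_i$. But then \ref{generic}(c) gives an induced copy of $H$, a contradiction. This proves \ref{loweragain}.~\bbox

\end{document}
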